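# On the Capacity of Stationary Rayleigh Flat-Fading Channels: An Asymptotically Exact Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the capacity of the discrete-time stationary Rayleigh flat-fading channel when only the law of the fading is known. The input is limited in average power, and the power spectral density (PSD) is arbitrary. We express the capacity as the coherent capacity minus a penalty, which is a Legendre transform of the growth rate of $\mathrm E\prod_k(\mu+|h_k|^2)^{-1}$. This expression is always achievable, and its distance from capacity vanishes in two limits. The first is slow fading, where the error tends to zero uniformly over all SNRs and all PSDs. The second is high SNR with any PSD that is positive almost everywhere. There we obtain the capacity in closed form up to $o(1)$, which extends the fading number to nonregular fading with pre-log zero. For slow Gauss–Markov fading, the penalty reduces to the ground state of a two-dimensional Gaussian well, and the capacity formula extends to square MIMO channels. Finally, we characterize exactly when i.i.d. Gaussian inputs approach the capacity of a slowly fading channel.

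## I. Introduction

Mobile receivers have to learn the fading from the same signal that carries the data. The standard model for this situation is the stationary Rayleigh flat-fading channel without channel state information. Its capacity is unknown, and at high SNR it depends on very weak parts of the Doppler spectrum.

For block fading, the high SNR capacity is known up to a vanishing term [8], [9]. For stationary fading, this precision has been reached for *regular* processes, whose capacity is $\log\log\mathrm{SNR}$ plus the fading number [2]. For *nonregular* processes, [3] gives the pre-log under a peak constraint and exhibits slower growth rates, but its bounds leave a gap that does not vanish. Low SNR is treated in [6]. For slow Gauss–Markov fading, [4] identifies three SNR regimes and the leading term in each; see also [16]. The lower bound of [5] holds at every SNR. Dörpinghaus and Meyr [1] complement it with upper bounds on the rate of i.i.d. Gaussian inputs. For a rectangular PSD with maximum Doppler frequency $f_d$, they determine this rate to within $(1+2f_d)\gamma$, where $\gamma$ is Euler's constant. Gaussian inputs on Gauss–Markov channels are studied in [7].

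Practical channels fade slowly. Our goal is the capacity itself, with an error that vanishes for slow fading whatever the SNR and whatever the tails of the PSD.

### A. Contributions

Let $C(\rho)$ and $C_{\rm coh}(\rho)$ be the noncoherent and the coherent capacity at SNR $\rho$. Define

$$
\Psi(\rho)=\max_{\mu>0}\Big\{\log(e\rho)-\mu\rho-\lim_{N\to\infty}\frac1N\log \mathrm E\prod_{k=1}^N\frac1{\mu+|h_k|^2}\Big\}. \tag{1}
$$

In Section III, we prove that

$$
0\le C(\rho)-\big(C_{\rm coh}(\rho)-\Psi(\rho)\big)\le\Delta ,
$$

where $\Delta$ does not depend on $\rho$. It never exceeds $1.28$ nat, and it tends to zero whenever the correlation between adjacent fading weights tends to one. We also give the input distribution that achieves $C_{\rm coh}-\Psi$.

In Section IV, we show that the error also vanishes for $\rho\to\infty$ if the PSD $S_h$ is positive almost everywhere. In that case

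$$
C(\rho)=\sup_{0<P<\rho}\Big\{\log\log\frac\rho P-\int_{-1/2}^{1/2}\log\Big(S_h(f)+\frac1P\Big)df\Big\}-1-\gamma+o(1). \tag{2}
$$

In Section V, we evaluate (1) for Gauss–Markov fading. This yields one curve that contains the three regimes of [4] and the transitions between them. Section VI extends the formula to square MIMO channels under a condition on the PSD that Gauss–Markov fading satisfies. Section VII gives a necessary and sufficient condition for i.i.d. Gaussian inputs to be asymptotically optimal, and shows that decision-directed channel prediction attains the formula.

We use three ideas from earlier work: the application of Jensen's inequality to the conditional output entropy [5], [1], log-uniform input powers [2], [3], and the description of the channel by estimation error variances [3], [1]. We apply Jensen's inequality to the received powers instead of the transmitted ones. The converse then leads to the same variational problem as the lower bound.

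The system model is given in Section II, and Section VIII concludes the paper.

## II. System Model

The channel output at time $k$ is

$$
y_k=h_kx_k+n_k .
$$

The noise is i.i.d. $\mathcal{CN}(0,1)$. The fading is stationary, zero-mean, and jointly proper Gaussian, with autocorrelation function $r_h(l)$ and PSD $S_h(f)$, where $r_h(0)=1$. Input, fading, and noise are independent. We make no assumption on $S_h$ beyond integrability. Rates are in nat, and integrals over $f$ run over $[-\frac12,\frac12]$.

As in [1], [11], the capacity is

$$
C(\rho)=\lim_{N\to\infty}\frac1N\sup\mathcal I(\mathbf x;\mathbf y),
$$

where the supremum is over inputs of length $N$ with $\mathrm E\|\mathbf x\|^2\le N\rho$. The coherent capacity is $C_{\rm coh}(\rho)=\mathrm E\log(1+\rho|h_k|^2)$. It satisfies $\log(1+\rho)-C_{\rm coh}(\rho)\le\gamma$, see [1]. We write

$$
J(c)=\int\log\big(1+cS_h(f)\big)\,df .
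$$

### A. Matrix-Vector Notation

Let $\mathbf R_h$ be the $N\times N$ correlation matrix of the fading. For a nonnegative vector $\mathbf a$, put

$$
D(\mathbf a)=\log\det\big(\mathbf I+\mathbf R_h\,\mathrm{diag}(\mathbf a)\big).
$$

With $a_k=|x_k|^2$, we have

$$
h(\mathbf y|\mathbf x)=N\log(\pi e)+\mathrm E\,D(\mathbf a). \tag{3}
$$

Functions of vectors are taken elementwise, $\mathbf 1$ is the all-one vector, $\bar u$ is the arithmetic mean of the elements of $\mathbf u$, and $t^+=\max\{t,0\}$. We use the following properties.

**P1.** $D$ is nondecreasing and concave, and $D(\mathbf a+\mathbf b)\le D(\mathbf a)+D(\mathbf b)$. By Szegő's theorem, $D(c\mathbf 1)/N\to J(c)$.

**P2.** If $\mathbf a$ is split into consecutive blocks, $D(\mathbf a)$ is at most the sum of the values of $D$ on the blocks. This is Fischer's inequality.

**P3.** As a function of $a_k$ alone, $D(\mathbf a)$ equals $\log(1+a_k\sigma_k^2)$ plus a constant. Here $\sigma_k^2\le1$ is the error variance of the MMSE estimate of $h_k$ from $\{y_l\}_{l\ne k}$ with known inputs. This interpolation error variance is nonincreasing in the powers $a_l$, $l\neq k$.

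**P4.** $D(e^{\mathbf u})$ is convex in $\mathbf u$, and $D(e^{\mathbf u})\ge NJ(e^{\bar u})$.

The first three are standard. P4 is proved in Appendix A.

### B. Limitations of the Model

All results concern the symbol rate model above. Its output is not a sufficient statistic for the underlying continuous-time channel [1], and at high SNR the two models can behave differently [10], [13].

## III. Bounds on the Capacity

### A. The Penalty Term

Since $\mathrm E\exp(-\sum_ka_k|h_k|^2)=e^{-D(\mathbf a)}$, integration over $\mathbf a$ gives

$$
Z_N(\mu):=\mathrm E\prod_{k=1}^N\frac1{\mu+|h_k|^2}=\int_{[0,\infty)^N}e^{-\mu\sum_ka_k-D(\mathbf a)}\,d\mathbf a . \tag{4}
$$

By P2, $Z_{N+N'}\ge Z_NZ_{N'}$. Hence $\phi_N=\frac1N\log Z_N$ converges, and $\phi_1\le\phi_N\le-\log\mu$. Let

$$
\Psi_N(\rho)=\max_{\mu>0}\{\log(e\rho)-\mu\rho-\phi_N(\mu)\}.
$$

We have $\phi_1(\mu)\ge-\log(1+\mu)$, and $\phi_1(\mu)\to\infty$ for $\mu\to0$. Thus the maximizers lie in a compact interval that does not depend on $N$. On this interval the convex functions $\phi_N$ converge uniformly, so $\Psi_N\to\Psi$.

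*Lemma 1:* Every nonnegative random vector $\mathbf b$ with a density and $\mathrm E\,\bar b\le\rho$ satisfies

$$
h(\mathbf b)-\mathrm E\,D(\mathbf b)\le N\big(\log(e\rho)-\Psi_N(\rho)\big). \tag{5}
$$

Equality holds for the density

$$
p_\mu(\mathbf b)=\frac{e^{-\mu\sum_kb_k-D(\mathbf b)}}{Z_N(\mu)}
$$

with the maximizing $\mu$, and under this density $\mathrm E\,\bar b=\rho$.

*Proof:* Inequality (5) follows from the nonnegativity of the relative entropy between the law of $\mathbf b$ and $p_\mu$. At the maximizer, $\rho=-\phi_N'(\mu)$, which is the mean of $\bar b$ under $p_\mu$. ∎

### B. Lower Bound

Let the powers $\mathbf a$ have the density of Lemma 1, and let the phases be i.i.d. uniform. The relative entropy between this input and the i.i.d. $\mathcal{CN}(0,\rho)$ input is

$$
K=N\log(e\rho)-h(\mathbf a).
$$

Let $p_G(\mathbf y|\mathbf h)$ be the conditional output density produced by the Gaussian input. Then

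$$
\begin{aligned}
h(\mathbf y)\ge h(\mathbf y|\mathbf h)&\overset{(a)}{\ge}-\mathrm E\log p_G(\mathbf y|\mathbf h)-K\\
&\overset{(b)}{=}N\big(\log(\pi e)+C_{\rm coh}(\rho)\big)-K .
\end{aligned} \tag{6}
$$

Step (a) is the data processing inequality for relative entropy. Step (b) holds because $-\mathrm E\log p_G$ depends on the input only through its average power, which is $\rho$.

By Lemma 1, $K+\mathrm E\,D(\mathbf a)=N\Psi_N(\rho)$. With (3), we obtain

$$
C(\rho)\ge C_{\rm coh}(\rho)-\Psi(\rho). \tag{7}
$$

Lemma 1 with i.i.d. exponential powers, together with Jensen's inequality, shows that $\Psi(\rho)\le J(\rho)$. Hence (7) is at least as large as the bound $C_{\rm coh}-J$ of [5].

By (4), the input has a simple description. The transmitter draws a private sequence $\tilde{\mathbf h}$ from the fading law reweighted by $\prod_k(\mu+|\tilde h_k|^2)^{-1}$. It then sends independent Gaussian symbols with variances $1/(\mu+|\tilde h_k|^2)$.

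### C. Upper Bound

Consider an arbitrary admissible input and fix $\delta>0$. We describe the fading coarsely by

$$
g_k=h_k+\sqrt\delta\,n_k',\qquad k=1,\dots,N,
$$

where $n'_k$ is independent white noise of unit variance. Then $\mathcal I(\mathbf y;\mathbf g)\le\mathcal I(\mathbf h;\mathbf g)=D(\mathbf 1/\delta)$.

The variable $z_k=|g_k|^2/(1+\delta)$ is exponential with unit mean, and

$$
\mathrm E\big[|h_k|^2\,\big|\,g_k\big]\le z_k+\delta. \tag{8}
$$

We normalize the received powers by setting

$$
v_k=z_k+\delta+\frac1\rho,\qquad b_k=\frac{|y_k|^2}{v_k}.
$$

*1) The output entropy.* We have

$$
\begin{aligned}
h(\mathbf y)&\le h(\mathbf y|\mathbf g)+D(\mathbf 1/\delta)\\
&\overset{(a)}{\le}h(\mathbf b)+N\log\pi+N\,\mathrm E\log v_1+D(\mathbf 1/\delta).
\end{aligned} \tag{9}
$$

For (a), we divide $y_k$ by $\sqrt{v_k}$, drop the conditioning, and bound the entropy of each phase by $\log2\pi$.

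*2) The conditional output entropy.* Averaging over the fading and both noises gives

$$
\mathrm E[b_k|\mathbf x]=\beta_1a_k+\beta_2,\qquad\beta_1=\mathrm E\frac{|h_1|^2}{v_1},\qquad\beta_2=\mathrm E\frac1{v_1}\le\frac1\delta .
$$

By (8), $\beta_1\le1-\beta_2/\rho$. Thus $\beta_1\le1$ and $\mathrm E\,\bar b\le\rho$. Jensen's inequality and P1 yield

$$
\mathrm E[D(\mathbf b)|\mathbf x]\le D(\beta_1\mathbf a+\beta_2\mathbf 1)\le D(\mathbf a)+D(\mathbf 1/\delta). \tag{10}
$$

This step requires no independence among the $b_k$.

*3) The capacity.* Combining (3), (9), and (10),

$$
\mathcal I(\mathbf x;\mathbf y)\le h(\mathbf b)-\mathrm E\,D(\mathbf b)-N+N\,\mathrm E\log v_1+2D(\mathbf 1/\delta).
$$

Lemma 1 bounds the first two terms. For $N\to\infty$ we get

$$
C(\rho)\le\mathrm E\log(1+\rho z_1+\rho\delta)-\Psi(\rho)+2J(1/\delta). \tag{11}
$$

The same steps without $\mathbf g$, and with $v_k=1+1/\rho$, give

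$$
C(\rho)\le\log(1+\rho)-\Psi(\rho)+J(1). \tag{12}
$$

### D. Tightness of the Bounds

By the standard exponential integral bound $\mathrm E(z_1+t)^{-1}\le\log(1+1/t)$, the first term of (11) exceeds $C_{\rm coh}(\rho)$ by at most

$$
\mathrm E\log\Big(1+\frac\delta{z_1}\Big)=\int_0^\delta\mathrm E\frac1{z_1+t}\,dt\le\omega(\delta):=(1+\delta)\log(1+\delta)-\delta\log\delta .
$$

With (7), (11), and (12), we have proved the following.

**Theorem 1.** *For every PSD and every $\rho>0$,*

$$
C_{\rm coh}(\rho)-\Psi(\rho)\le C(\rho)\le C_{\rm coh}(\rho)-\Psi(\rho)+\Delta,
$$

*where*

$$
\Delta=\min\Big\{\gamma+J(1),\ \inf_{\delta>0}\big[\omega(\delta)+2J(1/\delta)\big]\Big\}.
$$

Since $J(1)\le\log2$, we always have $\Delta<1.28$.

If $S_h$ is supported in $[-f_d,f_d]$, then $J(c)\le2f_d\log(1+c/(2f_d))$. The choice $\delta=f_d$ gives $\Delta=O(f_d\log(1/f_d))$.

For a general PSD, let $\epsilon=1-|r_h(1)|^2$. After a frequency shift that makes $r_h(1)$ nonnegative, the inequality $1-\cos2\pi f\ge8f^2$ gives $\int8f^2S_h\,df\le\epsilon$. We use

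$$
\log(1+cS)\le wS+\big(\log(c/w)\big)^+
$$

with $w=cf^2/B^2$ and $B=(c\epsilon/16)^{1/3}$. This yields

$$
J(c)\le\frac{c\epsilon}{8B^2}+4B\le2.4\,(c\epsilon)^{1/3}.
$$

Optimizing over $\delta$, we obtain

$$
\Delta=O\big((\epsilon\log(1/\epsilon))^{1/4}\big),\qquad\epsilon\to0,
$$

with an absolute constant. Hence $C_{\rm coh}-\Psi$ is the capacity of slowly fading channels up to a term that vanishes uniformly in the SNR and in the shape of the PSD.

## IV. The High SNR Behavior Based on the Interpolation Error Variance

We now drop the assumption of slow fading. Define

$$
\Lambda(s)=s-J(e^s)=-\int\log(S_h+e^{-s})\,df,\qquad V(m)=\sup_{s<m}\{\log(m-s)+\Lambda(s)\}.
$$

Both functions are concave and nondecreasing. We also put

$$
T(\mathbf u)=\sum_ku_k-D(e^{\mathbf u}).
$$

By P3, as a function of $u_k$ alone, $T$ equals $-\log(\sigma_k^2+e^{-u_k})$ plus a constant. So its partial derivatives lie in $[0,1]$. By P4,

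$$
T(\mathbf u)\le N\Lambda(\bar u). \tag{13}
$$

### A. Lower Bound

Let the $u_k=\log a_k$ be i.i.d. uniform on $[s,\log\rho]$. Then

$$
h(\mathbf a)-\mathrm E\,D(\mathbf a)=h(\mathbf u)+\mathrm E\,T(\mathbf u)\ge N\log(\log\rho-s)+T(s\mathbf 1).
$$

Lemma 1 and $C_{\rm coh}\ge\log\rho-\gamma$ give

$$
C_{\rm coh}(\rho)-\Psi(\rho)\ge V(\log\rho)-1-\gamma . \tag{14}
$$

With uniform phases, this input also satisfies $h(\mathbf y|\mathbf h)\ge h(\mathbf a)+N(\log\pi-\gamma)$. Therefore the right-hand side of (14) is achievable even under the peak constraint $|x_k|^2\le\rho$.

### B. Upper Bound

Fix $0<\eta\le\frac12$ and $\rho\ge1$, and consider an arbitrary admissible input. Set

$$
q=\frac{16}{\eta^2},\qquad m=q+\log\frac{1+\rho}\eta,\qquad c_1=\log\frac1\eta,\qquad c_2=\frac1\eta+q+2 .
$$

*1) Reduction to logarithmic powers.* Let $w_k=\log(1+a_k)$ and $\zeta_k=\log|y_k|^2$. Then $\zeta_k=w_k+\log\xi_k$, where $\xi_k$ is exponential with unit mean given $\mathbf x$. Hence

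$$
h(\mathbf y)\le h(\boldsymbol\zeta)+\sum_k\mathrm E\,w_k+N(\log\pi-\gamma).
$$

By P3, raising $a_k$ to $a_k+1$ increases $D$ by at most $\log(1+e^{-w_k})$. With (3),

$$
\mathcal I(\mathbf x;\mathbf y)+N(1+\gamma)\le h(\boldsymbol\zeta)+\mathrm E\,T(\mathbf w)+\sum_k\mathrm E\log(1+e^{-w_k}). \tag{15}
$$

Let $u_k=w_k+qU_k$, where the $U_k$ are i.i.d. uniform on $[0,1]$ and independent of everything else. Then

$$
\begin{aligned}
h(\boldsymbol\zeta)&=h(\mathbf u)+h(\boldsymbol\zeta|\mathbf u)-h(\mathbf u|\boldsymbol\zeta)\\
&\overset{(a)}{\le}h(\mathbf u)+N\,h(\log\xi_1-qU_1)-N\log q\\
&\overset{(b)}{\le}h(\mathbf u)+N\eta .
\end{aligned}
$$

For (a), we use $h(\mathbf u|\boldsymbol\zeta)\ge h(\mathbf u|\boldsymbol\zeta,\mathbf w)=N\log q$. For (b), we take the cross entropy with the density

$$
\frac1{q+2\sqrt q}\exp\Big(-\frac{\mathrm{dist}(t,[-q,0])}{\sqrt q}\Big)
$$

and use $\mathrm E|\log\xi_1|\le2$.

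Let $u_k'=\min\{u_k,m\}$. Then $T(\mathbf w)\le T(\mathbf u')+\sum_k(u_k-m)^+$, and the power constraint gives

$$
\sum_k\mathrm E(u_k-m)^+\le\sum_k\mathrm E\,e^{u_k-m}\le N\eta .
$$

Also, $w_k\ge(u_k-q)^+$. Therefore the right-hand side of (15) is at most

$$
h(\mathbf u)+\mathrm E\,T(\mathbf u')+\sum_k\mathrm E\Big[\log\big(1+e^{-(u_k-q)^+}\big)-(u_k-m)^+\Big]+3N\eta . \tag{16}
$$

*2) Two bounds on $T(\mathbf u')$.* Let $\sigma_k^2$ be the interpolation error variance of $h_k$ when the logarithmic powers are $u_l'$ for $l<k$ and $m$ for $l>k$. Define

$$
\theta_k=-\log(\sigma_k^2+e^{-m})\le m .
$$

This threshold depends only on $u_1,\dots,u_{k-1}$.

First, start from $m\mathbf 1$ and lower the elements to $u_k'$ in the order $k=1,\dots,N$. Step $k$ decreases $T$ by

$$
\log\frac{\sigma_k^2+e^{-u_k'}}{\sigma_k^2+e^{-m}}\ge(\theta_k-u_k)^+ .
$$

With (13), we get

$$
T(\mathbf u')\le N\Lambda(m)-\sum_k(\theta_k-u_k)^+ . \tag{17}
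$$

Second, start from $\mathbf u'$ and lower the elements one at a time to $\min\{u_k',\theta_k+c_1\}$. During step $k$, all other powers are at most those that define $\sigma_k^2$. So the current interpolation error variance is at least $\sigma_k^2$, and the step decreases $T$ by at most

$$
\frac{e^{-\theta_k-c_1}}{\sigma_k^2+e^{-m}}=\eta .
$$

Applying (13) to the final vector gives

$$
T(\mathbf u')\le N\Lambda(\bar\theta+c_1)+N\eta . \tag{18}
$$

We add (17) and (18) with weights $\eta$ and $1-\eta$. By the concavity of $\Lambda$,

$$
T(\mathbf u')\le N\Lambda(s)+N\eta-\eta\sum_k(\theta_k-u_k)^+,\qquad s=\eta m+(1-\eta)(\bar\theta+c_1). \tag{19}
$$

*3) The entropy of the powers.* Define

$$
F_k(t)=\big(1+e^{-(t-q)^+}\big)\,e^{-\eta(\theta_k-t)^+-(t-m)^+},\qquad t\ge0 .
$$

Its integral is at most $m-\theta_k+c_2$. Since $\theta_k$ is determined by the past, the nonnegativity of relative entropy gives

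$$
h(u_k|u_1,\dots,u_{k-1})+\mathrm E\log F_k(u_k)\le\mathrm E\log(m-\theta_k+c_2).
$$

We insert (19) into (16), apply the chain rule to $h(\mathbf u)$, and use the concavity of the logarithm. This yields

$$
\frac1N\mathcal I(\mathbf x;\mathbf y)+1+\gamma\le\mathrm E\big[\log(m-\bar\theta+c_2)+\Lambda(s)\big]+4\eta .
$$

Finally, $m+c_1+c_2-s\ge(1-\eta)(m-\bar\theta+c_2)$. So the term in brackets is at most $V(m+c_1+c_2)+2\eta$.

### C. The Asymptotic High SNR Behavior

We have proved the first part of the following theorem.

**Theorem 2.** *For every $\eta\in(0,\frac12]$ there is a constant $c(\eta)$ such that, for every PSD and every $\rho\ge1$,*

$$
V(\log\rho)-1-\gamma\le C_{\rm coh}(\rho)-\Psi(\rho)\le C(\rho)\le V\big(\log\rho+c(\eta)\big)-1-\gamma+6\eta .
$$

*If $S_h>0$ almost everywhere, then (2) holds for $\rho\to\infty$, under an average as well as under a peak power constraint.*

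For the second part, let $\Pi$ be the measure of $\{f:S_h(f)=0\}$. Then

$$
\Lambda'(s)=\int\frac{df}{1+e^sS_h}\to\Pi,\qquad s\to\infty .
$$

Since $\Lambda(s)\le s$, we have $\Lambda(m-1)\le V(m)\le\log m+\Lambda(m)^+$ for $m\ge1$. Hence $V(m)/m\to\Pi$. If $\Pi=0$, concavity and monotonicity imply $V(m+c)-V(m)\to0$ for every $c$. Letting $\eta\to0$ proves (2).

For every PSD, the theorem also shows that the pre-log under an average power constraint equals the peak-limited value $\Pi$, as expected in [3], [12].

For regular fading, (2) reduces to the known expansion [2]

$$
C(\rho)=\log\log\rho-1-\gamma-\int\log S_h\,df+o(1).
$$

As a nonregular example, take $S_h(f)=Ae^{-1/f^2}$, where $A$ normalizes the variance. Then $\Lambda(s)=4\sqrt s-4-\log A+o(1)$, and

$$
C(\rho)=4\sqrt{\log\rho}+\tfrac12\log\log\rho-\log(2A)-6-\gamma+o(1).
$$

## V. Gauss–Markov Fading

Let $r_h(l)=\alpha^{|l|}$ with $\alpha=\sqrt{1-\epsilon}$. Then $S_h(f)=\epsilon/|1-\alpha e^{-j2\pi f}|^2$, and

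$$
\frac\epsilon4\le S_h(f)\le\frac{\epsilon}{4\alpha\sin^2\pi f},\qquad J(c)\le2\,\mathrm{arsinh}\sqrt{\frac{c\epsilon}{4\alpha}}\le\sqrt{\frac{c\epsilon}\alpha}. \tag{20}
$$

Hence $\Delta=O((\epsilon\log(1/\epsilon))^{1/3})$. Define

$$
\kappa(\nu)=\sup_{\psi}\frac{\int_{\mathbb R^2}e^{-|p|^2/4}|\psi|^2\,dp}{\int_{\mathbb R^2}\big(|\nabla\psi|^2+\nu|\psi|^2\big)\,dp},
\qquad
\Psi_0(s)=\sup_{\nu>0}\{\log(es)-\nu s-\log\kappa(\nu)\}.
$$

The number $1/\kappa(\nu)$ is the depth that the Gaussian well $-e^{-|p|^2/4}$ must be given to have ground state energy $-\nu$. Appendix B shows that

$$
\Psi_0(\rho\epsilon/\alpha)-\log(1/\alpha)\le\Psi(\rho)\le\Psi_0(\rho\epsilon/\alpha). \tag{21}
$$

With Theorem 1, we obtain the following.

**Theorem 3.** *For Gauss–Markov fading and $\epsilon\to0$, uniformly in $\rho>0$,*

$$
C(\rho)=C_{\rm coh}(\rho)-\Psi_0(\rho\epsilon/\alpha)+O\big((\epsilon\log(1/\epsilon))^{1/3}\big).
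$$

For $\rho\epsilon\to0$, the penalty vanishes by (20). For $\rho\epsilon\to\infty$, the bounds

$$
\log\frac1\epsilon-\frac{4e^{-s}}\epsilon\le\Lambda(s)\le\min\Big\{s,\log\frac1\epsilon\Big\}
$$

and Theorem 2 give

$$
C(\rho)=\log\frac1\epsilon+\log\log(\rho\epsilon)-1-\gamma+o(1).
$$

Between these two limits, the single function $\Psi_0$ describes the capacity.

## VI. Extension to Multiple Antennas

Let $\mathbf y_k=\mathbf H_k\mathbf x_k+\mathbf n_k$, where the $M\times M$ matrix $\mathbf H_k$ contains independent copies of the fading process. The total average input power is at most $\rho$. Now $C_{\rm coh}=\mathrm E\log\det(\mathbf I+\frac\rho M\mathbf H_k\mathbf H_k^H)$, and we define

$$
\Psi^{(M)}(\rho)=\max_{\mu>0}\Big\{M\log\frac{e\rho}M-\mu\rho-\lim_{N\to\infty}\frac1N\log\mathrm E\prod_{k=1}^N\frac1{\det(\mu\mathbf I+\mathbf H_k^H\mathbf H_k)}\Big\}.
$$

### A. Lower Bound

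Let $\mathbf X_t$ be the diagonal matrix of the symbols of antenna $t$, and put

$$
\boldsymbol\Sigma(\mathbf x)=\mathbf I+\sum_t\mathbf X_t\mathbf R_h\mathbf X_t^H,\qquad D_M(\mathbf x)=\log\det\boldsymbol\Sigma(\mathbf x).
$$

Then $h(\mathbf y|\mathbf x)=MN\log(\pi e)+M\,\mathrm E D_M(\mathbf x)$.

The function $D_M$ also equals $\log\det(\mathbf I+(\mathbf R_h\otimes\mathbf I)\mathbf A)$, where $\mathbf A$ is block diagonal with blocks $\mathbf x_k^*\mathbf x_k^T$. It is therefore monotone, concave, and subadditive in these blocks.

Since $e^{-MD_M(\mathbf x)}=\mathrm E\exp(-\sum_k\|\mathbf H_k\mathbf x_k\|^2)$, Section III-A carries over. Every $\mathbf b$ of average power at most $\rho$ satisfies

$$
h(\mathbf b)-M\,\mathrm E D_M(\mathbf b)\le N\Big(M\log\frac{\pi e\rho}M-\Psi^{(M)}_N(\rho)\Big), \tag{22}
$$

with equality for a density of power $\rho$.

Equivalently, $N\Psi_N^{(M)}$ is the minimum of $K+M\,\mathrm E D_M$ over inputs of power $\rho$, where $K$ is the relative entropy to the i.i.d. Gaussian input. Scaling the input shows that $\Psi^{(M)}$ is nondecreasing. The Gaussian input shows that $0\le\Psi^{(M)}\le M^2J(\rho)$.

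By the isotropy of $\mathbf H_k$, step (b) in (6) remains valid. Thus $C\ge C_{\rm coh}-\Psi^{(M)}$ for every PSD.

### B. Upper Bound

Assume $S_h\ge S_{\min}>0$, and fix $\delta\in(0,1)$. For $\rho\le1/\delta$, the bound $C\le C_{\rm coh}$ shows that the gap is at most $M^2J(1/\delta)$. So let $\rho>1/\delta$.

Let $\mathbf G_k$ be $\mathbf H_k$ plus independent white Gaussian noise of variance $\delta$. Put $\mathbf L_k=\mathbf G_k^{-1}$ if $\|\mathbf G_k^{-1}\|\le\delta^{-1/4}$, and $\mathbf L_k=\mathbf I$ otherwise. Let $\mathbf E_k=\mathbf L_k\mathbf H_k-\mathbf I$ and $\eta^2=\mathrm E\|\mathbf E_k\|^2$.

For $\delta\to0$, the second case has vanishing probability. Hence

$$
\eta\to0,\qquad-\mathrm E\log|\det\mathbf L_k|^2\to\mathrm E\log|\det\mathbf H_k|^2 ,
$$

and neither limit involves the PSD.

The vectors $\mathbf b_k=\mathbf L_k\mathbf y_k$ have average power at most $\rho'=\rho\,((1+\eta)^2+M\sqrt\delta)$. As in (9),

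$$
h(\mathbf y)\le h(\mathbf b)-N\,\mathrm E\log|\det\mathbf L_1|^2+M^2D(\mathbf 1/\delta). \tag{23}
$$

Put $\mathbf x_k'=\mathbf x_k+\mathbf E_k\mathbf x_k$. Jensen's inequality over the receiver noise gives

$$
\mathrm E D_M(\mathbf b)\le\mathrm E D_M(\mathbf x')+MD(\delta^{-1/2}\mathbf 1). \tag{24}
$$

Let $\mathbf F_t$ be the diagonal matrix of the $t$-th elements of the vectors $\mathbf E_k\mathbf x_k$. Then

$$
\boldsymbol\Sigma(\mathbf x')\preceq(1+\eta)\Big(\boldsymbol\Sigma(\mathbf x)+\frac1\eta\sum_t\mathbf F_t\mathbf R_h\mathbf F_t^H\Big),
\qquad
\boldsymbol\Sigma(\mathbf x)\succeq\mathrm{diag}\big(1+S_{\min}\|\mathbf x_k\|^2\big).
$$

For $\mathbf B\succeq0$, the increment $\log\det(\boldsymbol\Sigma+\mathbf B)-\log\det\boldsymbol\Sigma$ is nonincreasing in $\boldsymbol\Sigma$. We may therefore replace $\boldsymbol\Sigma(\mathbf x)$ in this increment by its diagonal lower bound. Subadditivity over $t$ and Jensen's inequality then give

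$$
\mathrm E D_M(\mathbf x')\le\mathrm E D_M(\mathbf x)+N\log(1+\eta)+MD\big((\eta/S_{\min})\mathbf 1\big). \tag{25}
$$

We combine (23)–(25) with (22) at power $\rho'$. We also use $\Psi^{(M)}(\rho')\ge\Psi^{(M)}(\rho)$ and $M\log(\rho/M)+\mathrm E\log|\det\mathbf H_k|^2\le C_{\rm coh}$. The result is

$$
C-C_{\rm coh}+\Psi^{(M)}\le o_\delta(1)+M^2\big[2J(1/\delta)+J(\eta/S_{\min})\big],
$$

where $o_\delta(1)$ depends only on $M$ and $\delta$ and vanishes for $\delta\to0$. Since $J(c)\le cJ(1)$ for $c\ge1$, this proves the following.

**Theorem 4.** *Fix $M$, and consider a sequence of PSDs along which $J(1)\to0$ and*

$$
\lim_{c\to0}\ \limsup\,J(c/S_{\min})=0 .
$$

*Then $C-(C_{\rm coh}-\Psi^{(M)})\to0$ uniformly in $\rho$.*

By (20), Gauss–Markov fading with $\epsilon\to0$ satisfies both conditions.

## VII. Comparison to Gaussian Inputs and to Synchronized Detection

We return to a single antenna.

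### A. I.I.D. Gaussian Inputs

Let $R_G$ be the rate of i.i.d. $\mathcal{CN}(0,\rho)$ inputs, which is the subject of [1]. Let $L=\lim\frac1N\mathrm E\,D(\mathbf a)$ for these inputs; the limit exists by P2.

Inequality (6) with $K=0$ gives $R_G\ge C_{\rm coh}-L$. In the other direction, (8) gives

$$
h(\mathbf y|\mathbf g)\le N\,\mathrm E\log\big(\pi e(1+\rho z_1+\rho\delta)\big),
$$

and we also have $h(\mathbf y)\le N\log(\pi e(1+\rho))$. Hence $R_G\le C_{\rm coh}-L+\Delta$.

Define

$$
\vartheta=\int\frac{\rho S_h}{1+\rho S_h}\,df ,
$$

which measures the part of the band in which the fading lies above the noise. Together with Theorem 1 and Appendix C, we obtain the following.

**Theorem 5.** *For every PSD and every SNR,*

$$
\big|(C-R_G)-(L-\Psi)\big|\le\Delta,\qquad10^{-8}\vartheta^4\le L-\Psi\le\log\frac1{1-\vartheta}.
$$

*Along any sequence of PSDs and SNRs with $\Delta\to0$, the loss $C-R_G$ therefore vanishes if and only if $\vartheta\to0$.*

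For a compactly supported PSD, $\vartheta\le2f_d$. Gaussian inputs are then asymptotically optimal for $f_d\to0$, uniformly in the SNR. For slow Gauss–Markov fading, (20) shows that they are asymptotically optimal exactly when $\rho\epsilon\to0$.

### B. Synchronized Detection

Consider a receiver that predicts $h_k$ from the past outputs and the already decoded symbols, and then detects $x_k$ from $y_k$. Such decision feedback is realized by interleaving and successive decoding [4], [15]. Its information rate satisfies

$$
\sum_k\mathcal I\big(x_k;y_k\,\big|\,\mathbf x_1^{k-1},\mathbf y_1^{k-1}\big)\ge\sum_kh\big(y_k\,\big|\,\mathbf x_1^{k-1},h_k\big)-h(\mathbf y|\mathbf x).
$$

We apply the data processing step of (6) to each term and use the chain rule for relative entropy. For the input of Section III-B, the right-hand side is then at least $N(C_{\rm coh}-\Psi_N)$.

Causal linear prediction thus attains the capacity in both limits of Theorems 1 and 2. For a compactly supported PSD, its distance from capacity is $O(f_d\log(1/f_d))$. By comparison, estimation from periodic pilots alone incurs a loss of order $\sqrt{f_d}$ at fixed SNR [14].

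## VIII. Conclusion

The capacity of the stationary Rayleigh flat-fading channel is $C_{\rm coh}-\Psi$ up to an error that vanishes for slow fading, uniformly over all SNRs and PSDs. The error also vanishes at high SNR whenever the PSD is positive almost everywhere, and the capacity then has the closed form (2). The formula identifies an asymptotically optimal input and determines the loss of Gaussian inputs.

Two questions remain open. If the PSD vanishes on a set of fixed positive measure, as the Jakes PSD does at fixed $f_d$, we determine the high SNR offset only to within $\Delta$. Our multiple antenna converse covers only square channels whose PSDs satisfy the condition of Theorem 4.

## Appendix A: Proof of P4

The determinant $\det(\mathbf I+\mathbf R_h\,\mathrm{diag}(e^{\mathbf u}))$ is a sum of exponentials of linear functions of $\mathbf u$. The coefficients are principal minors of $\mathbf R_h$ and hence nonnegative. Its logarithm is therefore convex.

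Repeat $\mathbf u$ $n$ times. Each of the $N$ cyclic shifts of the resulting vector is a segment of the $(n+1)$-fold repetition. By monotonicity and P2, the value of $D(e^{(\cdot)})$ on each shift is at most $(n+1)D(e^{\mathbf u})$.

The average of the shifts is the constant vector $\bar u\mathbf 1$ of length $nN$. By convexity, the same bound holds for this vector. Dividing by $n$ and letting $n\to\infty$ gives $NJ(e^{\bar u})\le D(e^{\mathbf u})$.

## Appendix B: Proof of (21)

The matrix $\mathbf B=(\epsilon/\alpha)\mathbf R_h^{-1}$ is tridiagonal with off-diagonal elements $-1$. Its diagonal elements are $1/\alpha$ at both ends and $\alpha+1/\alpha$ elsewhere. Its determinant is $\epsilon\alpha^{-N}$.

Let $\mathbf B_0$ be obtained from $\mathbf B$ by replacing the inner diagonal elements by $2$. With $\tau=1/\alpha-1$,

$$
\mathbf z^H\mathbf B_0\mathbf z=\sum_{k=1}^{N-1}|z_{k+1}-z_k|^2+\tau\big(|z_1|^2+|z_N|^2\big),\qquad\det\mathbf B_0=2\tau+(N-1)\tau^2 .
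$$

Put $\mathbf A=(\epsilon/\alpha)\,\mathrm{diag}(\mathbf a)$. Then $D(\mathbf a)=\log\det(\mathbf B+\mathbf A)-\log\det\mathbf B$. Define $D_0$ in the same way with $\mathbf B_0$. Since $\mathbf B\succeq\mathbf B_0\succ0$,

$$
D_0(\mathbf a)-N\log(1/\alpha)-O(\log N)\le D(\mathbf a)\le D_0(\mathbf a),
$$

uniformly in $\mathbf a$.

With $D_0$ in place of $D$ and $\nu=\mu\alpha/\epsilon$, the integral in (4) becomes

$$
\Big(\frac\alpha\epsilon\Big)^N\frac{\det\mathbf B_0}{\pi^N}\int_{\mathbb C^N}\frac{e^{-\mathbf z^H\mathbf B_0\mathbf z}}{\prod_k(\nu+|z_k|^2)}\,d\mathbf z
=\Big(\frac\alpha\epsilon\Big)^N\frac{\det\mathbf B_0}\pi\,\langle\chi,\mathsf K^{N-1}\chi\rangle .
$$

Here $\chi(z)=e^{-\tau|z|^2}(\nu+|z|^2)^{-1/2}$, and $\mathsf K$ is the operator on $L^2(\mathbb C)$ with kernel

$$
\frac{e^{-|z-z'|^2}}{\pi\sqrt{(\nu+|z|^2)(\nu+|z'|^2)}} .
$$

This operator is positive semidefinite. It is compact because both the weight and the Fourier transform of the Gaussian vanish at infinity. Its kernel is positive, so it has a nonnegative leading eigenfunction, which is not orthogonal to $\chi$. Therefore $\langle\chi,\mathsf K^{N-1}\chi\rangle^{1/N}\to\|\mathsf K\|$.

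The Fourier transform turns convolution with $e^{-|z|^2}/\pi$ into multiplication by $e^{-|p|^2/4}$, and multiplication by $|z|^2$ into $-\nabla^2$. The Rayleigh quotient then gives $\|\mathsf K\|=\kappa(\nu)$. Consequently,

$$
0\le\lim_{N\to\infty}\phi_N(\mu)-\log\big(\alpha\kappa(\nu)/\epsilon\big)\le\log(1/\alpha).
$$

Substitution into (1) yields (21).

## Appendix C: Bounds on $L-\Psi$

The function $s\mapsto J(e^s)$ is convex and has slope $\vartheta$ at $s=\log\rho$. Hence P4 gives

$$
D(\mathbf a)\ge NJ(\rho)+\vartheta\sum_k\log(a_k/\rho). \tag{26}
$$

*Upper bound.* Insert (26) into (4) and choose $\mu=(1-\vartheta)/\rho$. Then

$$
\Psi\ge J(\rho)+\vartheta+(1-\vartheta)\log(1-\vartheta)-\log\Gamma(1-\vartheta)\ge J(\rho)+\log(1-\vartheta).
$$

The second step uses $\vartheta+(1-\vartheta)\log(1-\vartheta)\ge0$ and $\Gamma(2-\vartheta)\le1$. Since $L\le J(\rho)$, the upper bound follows.

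*Lower bound.* Let the $a_k$ be i.i.d. exponential with mean $\rho$, and put $\ell_k=a_k\sigma_k^2/(1+a_k\sigma_k^2)$. This is the derivative of $D$ with respect to $\log a_k$. By the convexity in P4,

$$
\sum_k\ell_k\ge D(\mathbf a)-D(\mathbf a/e).
$$

Using (26) for the first term and Jensen's inequality for the second,

$$
\liminf_{N\to\infty}\mathrm E\,\bar\ell\ge J(\rho)-\gamma\vartheta-J(\rho/e)\ge(1-e^{-1}-\gamma)\,\vartheta\ge\frac\vartheta{20}.
$$

Now multiply the $a_k$, one at a time, by independent factors that equal $1+t$ or $1-t$ with equal probability, where $t\le\frac12$. The mean power is unchanged.

Multiplying the other powers by at most $1+t$ reduces $\sigma_k^2$, and hence $\ell_k$, by at most that factor. By P3, step $k$ therefore lowers the conditional mean of $D$ by at least

$$
-\tfrac12\log\big(1-\tfrac49t^2\ell_k^2\big)\ge\tfrac29t^2\ell_k^2 .
$$

Direct integration shows that the new marginal law has $\chi^2$-divergence $t^4/(1-t^4)$ from the exponential law. Its relative entropy is thus at most $2t^4$. Applying Lemma 1 to the new powers gives

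$$
\Psi\le L-\frac{t^2\vartheta^2}{1800}+2t^4 .
$$

The choice $t=\vartheta/100$ completes the proof.

## References

[1] M. Dörpinghaus and H. Meyr, "On the achievable rate of stationary Rayleigh flat-fading channels with Gaussian inputs," arXiv:1103.0326, 2011.

[2] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.

[3] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 2, 2005.

[4] R. Etkin and D. Tse, "Degrees of freedom in some underspread MIMO fading channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[5] X. Deng and A. M. Haimovich, "Information rates of time varying Rayleigh fading channels," in *Proc. IEEE ICC*, 2004.

[6] V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, "Low-SNR capacity of noncoherent fading channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 4, 2009.

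[7] R.-R. Chen, B. Hajek, R. Koetter, and U. Madhow, "On fixed input distributions for noncoherent communication over high-SNR Rayleigh-fading channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[8] L. Zheng and D. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, 2002.

[9] W. Yang, G. Durisi, and E. Riegler, "On the capacity of large-MIMO block-fading channels," arXiv:1202.0168, 2012.

[10] G. Durisi, V. I. Morgenshtern, and H. Bölcskei, "On the sensitivity of continuous-time noncoherent fading channel capacity," *IEEE Trans. Inf. Theory*, vol. 58, no. 10, 2012.

[11] V. Sethuraman and B. Hajek, "Capacity per unit energy of fading channels with a peak constraint," *IEEE Trans. Inf. Theory*, vol. 51, no. 9, 2005.

[12] A. T. Asyhari, T. Koch, and A. Guillén i Fàbregas, "Nearest neighbor decoding and pilot-aided channel estimation for fading channels," arXiv:1301.1223, 2013.

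[13] M. Dörpinghaus, G. Koliander, G. Durisi, E. Riegler, and H. Meyr, "Oversampling increases the pre-log of noncoherent Rayleigh fading channels," arXiv:1405.0370, 2014.

[14] N. Jindal and A. Lozano, "Optimum pilot overhead in wireless communication: A unified treatment of continuous and block-fading channels," arXiv:0903.1379, 2009.

[15] T. Li and O. M. Collins, "A successive decoding strategy for channels with memory," *IEEE Trans. Inf. Theory*, vol. 53, no. 2, 2007.

[16] T. Koch and A. Lapidoth, "The fading number and degrees of freedom in non-coherent MIMO fading channels: A peace pipe," in *Proc. IEEE ISIT*, 2005.
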